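\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\Kn}{{\mathcal K}^n}
\newcommand{\LC}{\operatorname{LC}(\Rn)}
\newcommand{\SLn}{\operatorname{SL}(n)}
\newcommand{\vm}{\operatorname{m}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oE}{\operatorname{E}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{A Short Proof of the Classification of\\ Minkowski Valuations on Log-Concave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mussnig characterized the level set body and the moment vector of log-concave functions as continuous, homogeneous, $\SLn$ and translation covariant Minkowski valuations. We give a short proof of his theorem that uses no earlier classification of valuations, either on functions or on convex bodies. It is based on Cavalieri's principle and Riemann sums. The method also gives his characterization of the functional Euler characteristic and volume.
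\bigskip

{\noindent 2020 AMS subject classification: 52B45 (26B25, 52A20, 52A41)}
\end{abstract}

\noindent
Let $\mathcal S$ be a family of real functions, and write $\vee$ and $\wedge$ for the pointwise maximum and minimum. A map $\oZ$ from $\mathcal S$ to an abelian semigroup is a \emph{valuation} if
\begin{equation*}
\oZ(f\vee g)+\oZ(f\wedge g)=\oZ(f)+\oZ(g)
\end{equation*}
as soon as all four functions belong to $\mathcal S$. For characteristic functions this is the classical notion of a valuation on the space $\Kn$ of non-empty compact convex sets in $\Rn$, whose classification theory goes back to Blaschke \cite{blaschke} and Hadwiger \cite{hadwiger}. If the semigroup is $\Kn$ with Minkowski addition, one speaks of \emph{Minkowski valuations}. Their $\SLn$ covariant theory was developed by Ludwig \cite{ludwig_minkowski} and Haberl \cite{haberl} on convex bodies, by Tsang \cite{tsang} on $L^p$ spaces, and by Colesanti, Ludwig \& Mussnig \cite{clm_mink} on convex functions. A survey is given in \cite{ludwig_mussnig}.

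We consider the space $\LC$ of upper semicontinuous, log-concave functions $f:\Rn\to[0,\infty)$ with $f\not\equiv0$ and $f(x)\to0$ as $|x|\to\infty$. It carries the topology of hypo-convergence, recalled in Section~\ref{se:prelim}. Let $h(K,z)=\max_{x\in K}x\cdot z$ be the support function of $K\in\Kn$, and put $h(\emptyset,z)=0$. The \emph{level set body} $[f]$, introduced in \cite{clm_mink}, and the \emph{moment vector} $\vm(f)$ of $f\in\LC$ are given by
\begin{equation*}
h([f],z)=\int_0^\infty h(\{f\geq t\},z)\d t,\qquad \vm(f)=\int_{\Rn}f(x)\,x\d x.
\end{equation*}
Write $\tau_x$ for the translation by $x$. Following \cite{mussnig}, we call $\oZ:\LC\to\Kn$ \emph{equi-affinely covariant} if there are $q\in\R$ and $\oZ^0:\LC\to\R$ such that
\begin{equation*}
\oZ(f\circ\phi^{-1})=\phi\oZ(f),\qquad \oZ(f\circ\tau_x^{-1})=\oZ(f)+\oZ^0(f)x,\qquad \oZ(sf)=s^q\oZ(f)
\end{equation*}
for all $f\in\LC$, $\phi\in\SLn$, $x\in\Rn$ and $s>0$. The last property is called \emph{homogeneity of degree $q$}. The purpose of this paper is to give an elementary proof of the following theorem.

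\begin{Theorem}[Mussnig \cite{mussnig}]
\label{thm:cov}
Let $n\geq3$. The continuous, equi-affinely covariant Minkowski valuations on $\LC$ are precisely the maps
\begin{equation*}
f\mapsto c_1[f^q]+c_2(-[f^q])+c_3\vm(f^q)
\end{equation*}
with $c_1,c_2\geq0$, $c_3\in\R$ and $q>0$.
\end{Theorem}

\noindent
The original proof applies Haberl's classification \cite{haberl} to cone functions and to characteristic functions, and relates the resulting seven constants by limit computations. It further needs the reduction to cone functions from \cite{clm,ludwig_sobolev}, a uniqueness result from \cite{clm_mink}, and a classification of the possible maps $\oZ^0$, which rests on \cite{clm}.

None of these is used here. We study the single real-valued valuation $h(\oZ(\cdot),e_1)$ on functions of the form $e^{-y\cdot x}\chi_P(x)$, where $P$ is a polytope. If $P$ is a segment, subdividing it gives a Riemann sum. Since a hyperplane can be contracted to a line within $\SLn$, this settles all lower-dimensional cases at once, and accounts for the two level set bodies. What remains is a simple valuation. As $n\geq3$, there is a direction orthogonal to both $y$ and $e_1$, and Cavalieri's principle in this direction shows how the valuation behaves under dilations. A second Riemann sum then produces the moment vector.

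The classification of real-valued valuations is no longer an ingredient, but it follows by the same method. Call $\oZ:\LC\to\R$ \emph{equi-affinely invariant} if it is homogeneous and invariant under $\SLn$ and translations.

\begin{Theorem}[Mussnig \cite{mussnig}]
\label{thm:inv}
Let $n\geq2$. The continuous, equi-affinely invariant valuations on $\LC$ are precisely the maps
\begin{equation*}
f\mapsto c_0(\max f)^q+c_n\int_{\Rn}f^q(x)\d x
\end{equation*}
with $c_0,c_n,q\in\R$, where $q>0$ unless $c_n=0$.
\end{Theorem}

\noindent
Several of our tools have precedents. Cutting into small cubes is the classical way to characterize volume \cite{hadwiger}. Evaluating a simple valuation on the affine pieces of a convex function is also standard; see Cavallina \& Colesanti \cite{cavallina_colesanti}. The cut in Lemma~\ref{le:lower} is a variant of the one used in \cite{mussnig} to compare cone functions and characteristic functions on a line. Valuations on convex bodies that acquire an exponential factor under translations, as ours do, were studied by Li \& Ma \cite{li_ma}. A dilation formula similar to \eqref{eq:dilation} was obtained for simplices by Li \cite{li_covariant} from Cauchy's functional equation. Building on that paper, Li \cite{li_legendre} classified continuous, $\SLn$ and translation covariant function-valued valuations on polytopes, and characterized the Legendre and Laplace transforms. For simple, translation covariant valuations on convex functions that are unchanged by adding constants, see Mouamine \& Mussnig \cite{mouamine_mussnig}.

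\section{Preliminaries}
\label{se:prelim}

We refer to \cite{schneider} for convex bodies and to \cite{rockafellar_wets} for set convergence. The standard basis of $\Rn$ is $e_1,\dots,e_n$, and $x_i=x\cdot e_i$ are the coordinates of $x$. Polytopes are convex.

\subsection{Log-Concave Functions}

For $f=e^{-u}\in\LC$, the epigraph $\epi u=\{(x,t):u(x)\leq t\}$ is a closed convex subset of $\Rn\times\R$. A sequence in $\LC$ \emph{hypo-converges} to $f$ if the corresponding epigraphs converge to $\epi u$ in the sense of Painlev\'e and Kuratowski. This is the case if they converge in the Hausdorff distance, and also if they increase and their union is dense in $\epi u$. We quote two general properties of this convergence. They serve only to check that the maps in the two theorems are well defined and continuous.

\begin{lemma}[\cite{clm}, Lemmas 5 and 8]
\label{le:conv}
Let $f_i\to f$ in $\LC$. Then $\{f_i\geq t\}\to\{f\geq t\}$ in the Hausdorff metric for $0<t<\max f$, while for $t>\max f$ the set $\{f_i\geq t\}$ is empty for large $i$. Moreover, there are $a>0$ and $b\in\R$ such that $f$ and all $f_i$ are bounded above by $e^{b-a|x|}$.
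\end{lemma}

\noindent
For a convex body $B\subset\Rn\times\R$, define $f_B=e^{-u}\in\LC$ by $\epi u=B+(\{0\}\times[0,\infty))$. Adding a ray does not increase Hausdorff distances, so $f_B$ depends continuously on $B$. We call $f_B$ \emph{polyhedral} if $B$ is a polytope. Equivalently, a polyhedral function has the form $e^{-\max\{a_1,\dots,a_l\}}\chi_P$ with affine functions $a_j$ and a polytope $P$, its support. We record three consequences.

\begin{itemize}
\item[(P1)] Polyhedral functions are dense in $\LC$. Indeed, given $e^{-u}$, take for $B$ the convex hulls of the initial segments of a dense sequence in $\epi u$.
\item[(P2)] Let $f=f_B$ be polyhedral with support $P$, and let invertible affine maps $\alpha_i$ converge on $P$ to a possibly singular affine map $\alpha$. Then $f\circ\alpha_i^{-1}$ converges to a polyhedral function with support $\alpha P$ and maximum $\max f$, namely to $f_{B'}$ with $B'=\{(\alpha x,t):(x,t)\in B\}$.
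\item[(P3)] The function
\begin{equation*}
\oE(y,K):x\mapsto e^{-y\cdot x}\chi_K(x)
\end{equation*}
depends continuously on $(y,K)\in\Rn\times\Kn$, since it equals $f_B$ for $B=\{(x,y\cdot x):x\in K\}$.
\end{itemize}
We will also use the identity
\begin{equation}
\label{eq:shift}
\oE(y,K+x)=e^{-y\cdot x}\,\oE(y,K)\circ\tau_x^{-1}.
\end{equation}

\subsection{Dissections}

We call a valuation $\mu:\LC\to\R$ \emph{simple} if it vanishes on all polyhedral functions whose support has dimension less than $n$.

\begin{lemma}
\label{le:cut}
Let $L\subseteq\Rn$ be a subspace of dimension $d\geq1$. Let $\mu:\LC\to\R$ be a valuation that vanishes on the polyhedral functions whose support lies in $L$ and has dimension less than $d$.
\begin{itemize}
\item[(a)] If $f$ is polyhedral and finitely many hyperplanes cut its support $P\subset L$ into the $d$-dimensional cells $P_1,\dots,P_l$, then $\mu(f)=\sum_j\mu(f\chi_{P_j})$.
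\item[(b)] If $\mu$ is homogeneous and $\mu(\oE(y,P))=0$ for all $y\in L$ and all $d$-dimensional polytopes $P\subset L$, then $\mu$ vanishes on all polyhedral functions supported in $L$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $H$ be a hyperplane with points of $P$ strictly on both sides, and let $H^\pm$ be the closed half-spaces it bounds. Then $\mu(f)+\mu(f\chi_H)=\mu(f\chi_{H^+})+\mu(f\chi_{H^-})$ and $\mu(f\chi_H)=0$. Induction gives (a). For (b), cut the support of $e^{-\max\{a_1,\dots,a_l\}}\chi_P$ by the hyperplanes on which two of the $a_j$ agree. On each cell $Q$ the function is a positive multiple of some $\oE(y,Q)$ with $y\in L$.
\end{proof}

\noindent
The next lemma is a form of Cavalieri's principle. A \emph{shear along} a unit vector $v$ is a map $x+tv\mapsto x+(t+a(x))v$, where $x\in v^\perp$, $t\in\R$, and $a$ is an affine function on $v^\perp$. Shears have determinant $1$.

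\begin{lemma}
\label{le:cavalieri}
Let $\mu:\LC\to\R$ be a simple valuation that is invariant under the shears along $v$. For $r\in\N$, let $A$ be the linear map that fixes $v^\perp$ pointwise and sends $v$ to $rv$. Then
\begin{equation*}
\mu(\oE(y,AP))=r\,\mu(\oE(y,P))
\end{equation*}
for every $y\in v^\perp$ and every $n$-dimensional polytope $P$.
\end{lemma}
\begin{proof}
Write $P=\{x+tv:x\in P',\ a(x)\leq t\leq b(x)\}$, where $P'$ is the projection of $P$ to $v^\perp$ and $a,b$ are piecewise affine. Cutting $P$ and $AP$ by the same hyperplanes parallel to $v$, we may assume by Lemma~\ref{le:cut}(a) that $a$ and $b$ are affine. Then the hyperplanes $t=ra(x)+j(b-a)(x)$, for $0<j<r$, cut $AP$ into $r$ cells. These are the images of $P$ under the shears given by the affine functions $(r-1)a+j(b-a)$, for $0\leq j<r$. The shears preserve $y\cdot x$, so each cell contributes $\mu(\oE(y,P))$.
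\end{proof}

\section{$\SLn$ Covariant Minkowski Valuations on $\LC$}

We verify that the operators in Theorem~\ref{thm:cov} have the stated properties. This is known \cite{clm,clm_mink,mussnig}, and we include the usual level set argument for completeness.

\begin{lemma}
\label{le:examples}
Let $q>0$. The maps $f\mapsto[f^q]$, $f\mapsto-[f^q]$ and $f\mapsto\vm(f^q)$ are continuous, equi-affinely covariant Minkowski valuations of degree $q$. The maps $f\mapsto\max f^q$ and $f\mapsto\int f^q$ are continuous, equi-affinely invariant valuations of degree $q$.
\end{lemma}
\begin{proof}
The map $f\mapsto f^q$ is continuous on $\LC$ and commutes with $\vee$, $\wedge$ and affine changes of variables, so we may take $q=1$. Fix $z\in\Rn$. The numbers $h([f],z)$, $\vm(f)\cdot z$, $\max f$ and $\int f$ have the form
\begin{equation*}
\int_0^\infty\Phi(\{f\geq t\})\d t,
\end{equation*}
where $\Phi(\emptyset)=0$ and $\Phi(K)$ is $h(K,z)$, $\int_Kx\cdot z\d x$, $1$ and the volume of $K$, respectively. Each $\Phi$ is a continuous valuation on $\Kn$.

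Let $f_i\to f$. By Lemma~\ref{le:conv}, the sets $\{f\geq t\}$ and $\{f_i\geq t\}$ are empty for $t>e^b$, and otherwise lie in the centered ball of radius $(b-\log t)/a$. So the integrands are dominated by a multiple of $(1+|\log t|)^{n+1}\chi_{(0,e^b]}(t)$, and they converge for $t\neq\max f$. Hence the four integrals are finite and continuous in $f$. They are valuations, because the superlevel sets of $f\vee g$ and $f\wedge g$ are the unions and intersections of those of $f$ and $g$.

The first integral is sublinear in $z$, so $[f]$ is a convex body. It depends continuously on $f$, since pointwise convergence of support functions implies Hausdorff convergence. Finally, let $\alpha x=\phi x+w$ with $\phi\in\SLn$, and let $g=sf\circ\alpha^{-1}$ with $s>0$. The definitions give $\max g=s\max f$, $\int g=s\int f$ and
\begin{equation*}
[g]=s\big(\phi[f]+(\max f)\,w\big),\qquad \vm(g)=s\big(\phi\vm(f)+({\textstyle\int}f)\,w\big).\qedhere
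\end{equation*}
\end{proof}

\section{Classification of $\SLn$ Covariant Minkowski Valuations}

Let $n\geq3$. We call a continuous valuation $\mu:\LC\to\R$ \emph{admissible of degree $q$} if it is homogeneous of degree $q$ and there is $\mu^0:\LC\to\R$ such that
\begin{equation}
\label{eq:adm}
\mu(f\circ\alpha^{-1})=\lambda\,\mu(f)+\beta\,\mu^0(f)
\end{equation}
for every $f\in\LC$ and every affine map $\alpha$ of determinant $1$ whose first coordinate has the form $(\alpha x)_1=\lambda x_1+\beta$ with $\lambda>0$. The admissible valuations of degree $q$ form a vector space. The function $\mu^0(f)=\mu(f\circ\tau_{e_1}^{-1})-\mu(f)$ is automatically continuous.

If $\oZ$ is a continuous, equi-affinely covariant Minkowski valuation, then $h(\oZ(\cdot),e_1)$ is admissible. Indeed, for $\alpha=\phi\circ\tau_w$ with $\phi\in\SLn$ we have $\oZ(f\circ\alpha^{-1})=\phi\oZ(f)+\oZ^0(f)\,\alpha(0)$, which gives \eqref{eq:adm} with $\mu^0=\oZ^0$.

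\begin{lemma}
\label{le:lower}
Let $\mu$ be admissible of degree $q$, and put $c_1=\mu(\chi_{[0,e_1]})$ and $c_2=\mu(\chi_{[-e_1,0]})$.
\begin{itemize}
\item[(a)] If $q\leq0$, then $c_1=c_2=0$.
\item[(b)] If $c_1=c_2=0$, then $\mu$ is simple.
\end{itemize}
\end{lemma}
\begin{proof}
Identify the line $L=\R e_1$ with $\R$. Every map $x\mapsto\lambda x+\beta$ of $L$ with $\lambda>0$ extends to a map $\alpha$ as in \eqref{eq:adm}, by dividing the second coordinate by $\lambda$. Let $f$ be polyhedral and supported in $L$. Letting $\lambda\to0$ in \eqref{eq:adm} and using (P2), we get $\beta\mu^0(f)=(\max f)^q\mu(\chi_{\{\beta\}})$. With $\kappa=\mu(\chi_{\{1\}})$, this means that
\begin{equation}
\label{eq:kappa}
\mu^0(f)=\kappa(\max f)^q,\qquad \mu(\chi_{\{\beta\}})=\kappa\beta.
\end{equation}
Translating $[-1,0]$ to $[0,1]$ shows that $\kappa=c_1-c_2$.

For $y\geq0$ and $t>0$, put $F(y,t)=\mu(\oE(y,[0,t]))$. Cut $[0,s+t]$ at $s>0$. By the valuation property, \eqref{eq:shift}, \eqref{eq:adm} and \eqref{eq:kappa},
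\begin{equation*}
F(y,s+t)=F(y,s)+e^{-qys}\big(F(y,t)+\kappa s\big)-e^{-qys}\kappa s=F(y,s)+e^{-qys}F(y,t).
\end{equation*}
Also $F(y,t)=tF(ty,1)$ by \eqref{eq:adm}. Hence, for $N\in\N$,
\begin{equation*}
F(y,t)=\sum_{j=0}^{N-1}e^{-qyjt/N}F(y,t/N)=F(ty/N,1)\;\frac tN\sum_{j=0}^{N-1}e^{-qyjt/N}.
\end{equation*}
As $N\to\infty$, we have $F(ty/N,1)\to c_1$ by (P3), and we obtain the first of the formulas
\begin{equation}
\label{eq:line}
\mu(\oE(y,[0,t]))=c_1\int_0^te^{-qyx}\d x,\qquad \mu(\oE(-y,[-t,0]))=c_2\int_0^te^{-qyx}\d x.
\end{equation}
The second is the first one for the admissible valuation $f\mapsto\mu(f\circ\diag(-1,-1,1,\dots,1))$.

(a) For $y=1$, the two functions in \eqref{eq:line} converge in $\LC$ as $t\to\infty$. If $q\leq0$, the integral diverges, so $c_1=c_2=0$.

(b) Now $\kappa=0$. By \eqref{eq:kappa}, $\mu$ vanishes on functions supported at a point of $L$, and it is translation invariant on polyhedral functions supported in $L$. Every $\oE(y,I)$ with $y\in L$ and a segment $I\subset L$ is a multiple of a translate of a function in \eqref{eq:line}. By Lemma~\ref{le:cut}(b), $\mu$ vanishes on all polyhedral functions supported in $L$.

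Finally, let $f$ be polyhedral and supported in a hyperplane $H$. To show $\mu(f)=0$, we may assume by continuity that $H$ is not orthogonal to $e_1$. Then some affine map of determinant $1$ preserves $x_1$ and takes $H$ to $e_n^\perp$, so by \eqref{eq:adm} we may assume that $H=e_n^\perp$. The maps
\begin{equation*}
\phi_\e=\diag(1,\e,\dots,\e,\e^{2-n})\in\SLn
\end{equation*}
preserve $x_1$, and on $e_n^\perp$ they converge to the projection onto $L$ as $\e\to0^+$. By (P2), $f\circ\phi_\e^{-1}$ converges to a polyhedral function supported in $L$. Thus $\mu(f)=\mu(f\circ\phi_\e^{-1})\to0$.
\end{proof}

\begin{lemma}
\label{le:simple}
Let $\mu$ be simple and admissible of degree $q$. If $q\leq0$, then $\mu=0$. If $q>0$, then there is $c_3\in\R$ such that $\mu(f)=c_3\vm(f^q)\cdot e_1$ for every $f\in\LC$.
\end{lemma}
\begin{proof}
Fix $y\in\Rn$, an $n$-dimensional polytope $P$ and $N\in\N$. Since $n\geq3$, there is a unit vector $v$ orthogonal to $e_1$ and $y$. By \eqref{eq:adm}, $\mu$ is invariant under the shears along $v$. Let $A$ be the map from Lemma~\ref{le:cavalieri} with $r=N^n$. Then $\phi=NA^{-1}$ lies in $\SLn$, satisfies $(\phi x)_1=Nx_1$, and $\oE(y,AP)\circ\phi^{-1}=\oE(y/N,NP)$. Therefore
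\begin{equation}
\label{eq:dilation}
\mu(\oE(y/N,NP))=N\mu(\oE(y,AP))=N^{n+1}\mu(\oE(y,P)).
\end{equation}

Let $C=[0,1]^n$. The hyperplanes $x_i\in\mathbb Z$ cut $NP$ into $n$-dimensional cells $Q_k+k$, where $Q_k\subseteq C$ and $k$ runs through a finite subset of $\mathbb Z^n$. By \eqref{eq:dilation}, Lemma~\ref{le:cut}(a), \eqref{eq:shift} and \eqref{eq:adm},
\begin{equation}
\label{eq:riemann}
\mu(\oE(y,P))=\frac1{N^n}\sum_ke^{-qy\cdot k/N}\Big(\frac{k_1}N\,\mu^0(\oE(y/N,Q_k))+\frac1N\,\mu(\oE(y/N,Q_k))\Big).
\end{equation}
Let $N\to\infty$. The points $k/N$ stay in a bounded set, and there are $O(N^n)$ of them. Only $O(N^{n-1})$ of them have $Q_k\neq C$, since in that case the cube $(C+k)/N$ meets the boundary of $P$. The set of all $\oE(w,K)$ with $|w|\leq|y|$ and $K\subseteq C$ is compact by (P3) and Blaschke's selection theorem, so $\mu$ and $\mu^0$ are bounded on it. Hence the terms containing $\mu$ contribute $O(1/N)$ to the right side of \eqref{eq:riemann}, and so do the terms with $Q_k\neq C$. The rest is $\mu^0(\oE(y/N,C))$ times a Riemann sum. With $c_3=\mu^0(\chi_C)$, we conclude that
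\begin{equation}
\label{eq:moment}
\mu(\oE(y,P))=c_3\int_Px_1e^{-qy\cdot x}\d x.
\end{equation}

Suppose that $q\leq0$. For $y=e_1$ and $P=[0,t]\times[0,1]^{n-1}$, the functions $\oE(y,P)$ converge in $\LC$ as $t\to\infty$, while the integral in \eqref{eq:moment} diverges. So $c_3=0$, and Lemma~\ref{le:cut}(b) and (P1) give $\mu=0$. If $q>0$, apply Lemma~\ref{le:cut}(b) and (P1) to the continuous, simple, homogeneous valuation $f\mapsto\mu(f)-c_3\vm(f^q)\cdot e_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cov}}

By Lemma~\ref{le:examples}, the maps in the theorem have the required properties. Conversely, let $\oZ$ be a continuous, equi-affinely covariant Minkowski valuation of degree $q$, and let $\mu=h(\oZ(\cdot),e_1)$. Every $z\neq0$ has the form $\phi^te_1$ with $\phi\in\SLn$, and then
\begin{equation}
\label{eq:direction}
h(\oZ(f),z)=\mu(f\circ\phi^{-1}).
\end{equation}
If $q\leq0$, then $\mu=0$ by Lemmas~\ref{le:lower} and~\ref{le:simple}. So $\oZ(f)=\{0\}$ for all $f$, which is the case $c_1=c_2=c_3=0$ of the theorem.

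Let $q>0$, and define $c_1,c_2$ as in Lemma~\ref{le:lower}. By Lemma~\ref{le:examples}, the valuation
\begin{equation*}
f\mapsto\mu(f)-c_1h([f^q],e_1)-c_2h(-[f^q],e_1)
\end{equation*}
is admissible of degree $q$. Since $[\chi_K]=K$, it vanishes at $\chi_{[0,e_1]}$ and $\chi_{[-e_1,0]}$. It is therefore simple by Lemma~\ref{le:lower}, and equal to $c_3\vm(f^q)\cdot e_1$ by Lemma~\ref{le:simple}. Now \eqref{eq:direction} and the $\SLn$ covariance of the three operators give
\begin{equation*}
h(\oZ(f),z)=c_1h([f^q],z)+c_2h(-[f^q],z)+c_3\vm(f^q)\cdot z
\end{equation*}
for all $f\in\LC$ and $z\in\Rn$.

It remains to determine the signs. For the triangle $T=\conv\{0,e_1,e_2\}$ we have $\vm(\chi_T)=0$. So $h(\oZ(\chi_T),\cdot)$ takes the value $c_1$ at each of $e_1$, $e_2$ and $e_1+e_2$, and the value $c_2$ at their negatives. Subadditivity yields $c_1\leq2c_1$ and $c_2\leq2c_2$, that is, $c_1,c_2\geq0$.\hfill\qedsymbol

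\section{Classification of $\SLn$ Invariant Real-Valued Valuations}

Let $n\geq2$. Only the direction $y$ has to be preserved now, which is why the planar case is included.

\subsection{Proof of Theorem~\ref{thm:inv}}

By Lemma~\ref{le:examples}, $f\mapsto\max f$ is a continuous valuation. As $\max(f\vee g)$ is the larger of $\max f$ and $\max g$, it follows that $\max(f\wedge g)$ is the smaller one whenever $f\vee g\in\LC$. So $(\max f)^q$ is a continuous valuation for every $q\in\R$. Together with Lemma~\ref{le:examples}, this shows that the maps in the theorem have the required properties.

Conversely, let $\oZ$ be a continuous, equi-affinely invariant valuation of degree $q$. Put $c_0=\oZ(\chi_{\{0\}})$ and $\mu(f)=\oZ(f)-c_0(\max f)^q$. If a polyhedral function $f$ has lower-dimensional support, move the support into $e_n^\perp$, apply $\diag(\e,\dots,\e,\e^{1-n})$ and let $\e\to0^+$. By (P2), $\mu(f)=\mu((\max f)\chi_{\{0\}})=0$. Thus $\mu$ is simple.

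We use the notation from the proof of Lemma~\ref{le:simple}, with $v$ now any unit vector orthogonal to $y$. Lemma~\ref{le:cavalieri} and the invariance under $NA^{-1}$ give $\mu(\oE(y/N,NP))=N^n\mu(\oE(y,P))$. The same dissection and the same estimates as in \eqref{eq:riemann} then yield
\begin{equation*}
\mu(\oE(y,P))=\frac1{N^n}\sum_ke^{-qy\cdot k/N}\mu(\oE(y/N,Q_k))\longrightarrow c_n\int_Pe^{-qy\cdot x}\d x,
\end{equation*}
where $c_n=\mu(\chi_C)$. If $q\leq0$, the choice $y=e_1$ and $P=[0,t]\times[0,1]^{n-1}$ with $t\to\infty$ again forces $c_n=0$. By Lemma~\ref{le:cut}(b) and (P1), we have $\mu=0$ if $q\leq0$, and $\mu(f)=c_n\int f^q$ for all $f\in\LC$ if $q>0$.\hfill\qedsymbol

\end{document}
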